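\documentclass{IEEEtran}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\X{\mathcal{X}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Guesswork, list decoding and quantum zero-error capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How fast can one communicate if the receiver must always find the
message within a fixed number of guesses? For classical channels,
Elias showed that as this number grows the rate tends to the point
at which the sphere-packing exponent diverges. Dalai, Girardi and
Lami recently found that this fails for quantum outputs. They gave
bounds for pure outputs, and noted that in general it was not even
known when the rate is positive.

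Here we treat every finite classical-quantum channel. For each list
size we give a necessary and sufficient condition for the zero-error
capacity to be positive, which shows that quantum outputs can double
the list size required. We then determine the large list limit of
the capacity. It is a regularized expression in the fidelities
between intersections of output supports, and it is tied to the
moments of the guesswork. As a corollary, it is also the limit of
the channel's cutoff rates.
\end{abstract}

\section{Introduction}

Suppose that the receiver of a coded message tries candidates one
after another, and let $G$, the guesswork \cite{Massey94}, be the
position of the true message in that order. If $G\le L$ with
certainty, the first $L$ guesses form a list that never errs. With
$M_L(n)$ the size of the largest code of length $n$ that allows
this, and logarithms to base two, the zero-error list capacity is
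\begin{align*}
C_{0,L}=\limsup_{n\to\infty}\frac1n\log M_L(n).
\end{align*}
The case $L=1$ is Shannon's \cite{Shannon56}. For a classical
channel, $C_{0,L}>0$ exactly when some $L+1$ inputs, not necessarily
distinct, have no common output. Elias \cite{Elias88} proved that
$C_{0,L}$ tends, as $L\to\infty$, to the rate $R_\infty$ at which
the sphere-packing exponent becomes infinite.

Arikan \cite{Arikan96} tied the moments of guesswork to R\'enyi
entropy, and deduced that $\E(G^\alpha)$ grows exponentially at
rates above Gallager's $E_0(\alpha)/\alpha$, which decreases to
$R_\infty$. Christiansen and Duffy \cite{Christiansen13} read the
moments as a scaled cumulant generating function,
\begin{align*}
\Lambda(\alpha)=\lim_{n\to\infty}\frac1n\log\E(G^\alpha),
\end{align*}
and recovered from it the large deviations of $n^{-1}\log G$. A list
size is the upper end of the range of $G$, and in a similar spirit
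Corollary \ref{cor:cutoff} relates it to the moments for large
$\alpha$. We consider quantum outputs, where the
receiver must also choose a measurement and where small
probabilities have to be turned into exact zeros.

A classical-quantum channel sends each $x$ in a finite set $\X$ to a
state $\rho_x$ on $\mathbb{C}^D$, and each word to the tensor
product of the states of its letters. A guessing strategy is a
measurement $\{E_y\}$ together with an ordering $G(\cdot|y)$ of the
code for each outcome. Sequential measurements achieve nothing more
\cite{Hanson22}. Dalai, Girardi and Lami \cite{Dalai26} began the
study of $C_{0,L}$ for these channels. For pure outputs $\psi_x$,
with $A_{xx'}=|\langle\psi_x,\psi_{x'}\rangle|$, they proved
\begin{align}
\label{eq:dgl}
C_{0,2}\ge-\log\min_P P^{\sf T}AP,
\end{align}
the minimum being over distributions on $\X$. They showed that the
right hand side equals $C_{0,L}$ for all $L\ge2$ when $A$ is
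positive semidefinite, and that it can then be smaller than the
quantum $R_\infty$ of \cite{Dalai13}. Elias' theorem therefore fails,
and what replaces it was left unknown. For general channels and
$L\ge2$, they point out that no criterion for $C_{0,L}>0$ was known
either.

Here we answer both questions. Let $V_x$ be the support of $\rho_x$.
For a tuple $a\in\X^j$, let $K_a$ be the projection onto
$V_{a_1}\cap\dots\cap V_{a_j}$, with $K_a=I$ if $j=0$. Theorem
\ref{thm:pos} states that $C_{0,L}>0$ if and only if
\begin{align}
\label{eq:crit}
\begin{split}
&\text{for every } j\in\{1,\ldots,L\} \text{ there are}\\
&a\in\X^j \text{ and } b\in\X^{L+1-j} \text{ with } K_aK_b=0.
\end{split}
\end{align}

For the capacity, given a distribution $P$ on $\X$ and $j,k\ge0$,
define
\begin{align*}
\theta_{j,k}(P)=\max\sum_{a\in\X^j,\,b\in\X^k}
\sqrt{P^j(a)P^k(b)}\,\big\|\sigma_a^{1/2}\tau_b^{1/2}\big\|_1.
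\end{align*}
The maximum is over $\sigma_a,\tau_b\ge0$, supported in the ranges
of $K_a$ and $K_b$, with $\sum_a\Tr\sigma_a\le1$ and
$\sum_b\Tr\tau_b\le1$. Set
\begin{align*}
R_t(P)=\min_{\substack{0\le j,k\le t\\ j+k\ge1}}
\frac{-2\log\theta_{j,k}(P)}{j+k},\qquad R(P)=\inf_t R_t(P),
\end{align*}
and, applying these definitions to $n$ uses of the channel,
\begin{align*}
C^*=\sup_{n\ge1}\ \sup_{P\text{ on }\X^n}\frac1n R(P).
\end{align*}
Theorem \ref{thm:main} shows that for every $t\ge2$
\begin{align}
\label{eq:main}
C^*-\frac{\log D}{t}\le C_{0,2t-2}\le C^*,
\end{align}
so that $C_{0,L}\to C^*$. Corollary \ref{cor:disjoint} shows that
lists of two already achieve $C^*$ when distinct supports intersect
trivially. Corollary \ref{cor:cutoff} identifies $C^*$ as the
threshold for keeping every moment of the guesswork subexponential.

The formula for $C^*$ is regularized, and Section
\ref{sec:examples} shows that neither the regularization nor the
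terms of higher order can simply be dropped. We do not determine
$C_{0,L}$ exactly for every fixed $L$ and every channel, a problem
that contains the Shannon capacity of a graph.

\section{A Positivity Criterion}

The list of an outcome $y$ consists of the codewords whose supports
are not annihilated by $E_y$. We need a measurement whose lists are
all short, and we start with a norm that says when one exists. An
array $T=(T_{ab})$ is a finite matrix whose entries are operators on
a common space. Define
\begin{align*}
\tn{T}=\max\sum_{a,b}\big\|\sigma_a^{1/2}T_{ab}\tau_b^{1/2}\big\|_1,
\end{align*}
over $\sigma_a,\tau_b\ge0$ with $\sum_a\Tr\sigma_a\le1$ and
$\sum_b\Tr\tau_b\le1$. Thus $\theta_{j,k}(P)$ is the norm of the
array $\sqrt{P^j(a)P^k(b)}K_aK_b$. In particular,
\begin{align}
\label{eq:column}
\theta_{j,0}(P)^2=\Big\|\sum_aP^j(a)K_a\Big\|.
\end{align}
Two properties follow from the definition and H\"older's inequality.
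\begin{itemize}
\item[(N1)] Setting entries to zero does not increase the norm.
Replacing $T_{ab}$ by $X_aT_{ab}Y_b$ multiplies it by at most
$\max_a\|X_a\|\max_b\|Y_b\|$.
\item[(N2)] $\tn{T}$ is at least the operator norm of $T$, and at
most that of the scalar matrix $(\|T_{ab}\|)$.
\end{itemize}
The dual description below is an array form of Alberti's formula for
the fidelity \cite{Alberti83}.

\begin{lemma}[Certificates]
\label{lem:cert}
If there are operators $A_{ab},B_{ab}$ with
\begin{align*}
\begin{pmatrix}A_{ab}&T_{ab}\\T_{ab}^\dagger&B_{ab}\end{pmatrix}\ge0,
\quad\sum_bA_{ab}\le\kappa_1I,\quad\sum_aB_{ab}\le\kappa_2I
\end{align*}
for all $a,b$, then $\tn{T}\le\sqrt{\kappa_1\kappa_2}$. Such a
certificate exists with $\kappa_1=\kappa_2=\tn{T}$. The norm is
submultiplicative under tensor products of arrays.
\end{lemma}
\begin{IEEEproof}
Positivity of the block matrix gives $T_{ab}=A_{ab}^{1/2}CB_{ab}^{1/2}$
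with $\|C\|\le1$, so
\begin{align}
\label{eq:holder}
\big\|\sigma^{1/2}T_{ab}\tau^{1/2}\big\|_1
\le\sqrt{\Tr(\sigma A_{ab})\Tr(\tau B_{ab})}.
\end{align}
The Cauchy--Schwarz inequality gives the first claim.

Next, $2\|\sigma^{1/2}T_{ab}\tau^{1/2}\|_1$ is the infimum of
$\Tr\sigma A+\Tr\tau B$ over the pairs $A,B$ that make the block
matrix positive. For invertible $\sigma,\tau$, with
$S=\sigma^{1/2}T_{ab}\tau^{1/2}$, it is attained at
$A=\sigma^{-1/2}|S^\dagger|\sigma^{-1/2}$ and
$B=\tau^{-1/2}|S|\tau^{-1/2}$. The general case follows by adding
$\epsilon I$ to $\sigma$ and $\tau$. The minimax theorem now gives
$2\tn{T}=\inf(\kappa_1+\kappa_2)$ over all certificates. Scaling the
$A_{ab}$ and $B_{ab}$ by reciprocal factors equalizes $\kappa_1$ and
$\kappa_2$, and compactness gives attainment. Finally, the entrywise
tensor product of two certificates is a certificate, as its block
matrices are compressions of tensor products of positive ones.
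\end{IEEEproof}

The next lemma extends to subspaces the measurement of
\cite{Dalai26}. It rests on the decomposition of diagonally dominant
matrices \cite{Boman05}, whose block form appears in \cite{Zheng23}.

\begin{lemma}[Lists of two]
\label{lem:two}
Let $Q_a$ be finitely many projections, and suppose that the array
with entries $Q_aQ_b$ for $a\ne b$, and zero diagonal, has norm at
most $1$. Then there is a measurement $\{E_y\}$ such that, for each
$y$, at most two indices have $E_yQ_a\ne0$. If two indices $a,b$ do,
then $Q_aQ_b\ne0$.
\end{lemma}
\begin{IEEEproof}
Take a certificate with $\kappa_1=\kappa_2=1$. Put
$C_{ab}=Q_a(A_{ab}+B_{ba})Q_a/2$ if $Q_aQ_b\ne0$, and $C_{ab}=0$
otherwise. For $a\ne b$ we have
\begin{align*}
\begin{pmatrix}C_{ab}&Q_aQ_b\\Q_bQ_a&C_{ba}\end{pmatrix}\ge0,
\qquad\sum_{b\ne a}C_{ab}\le Q_a.
\end{align*}
Let $S$ be the map that adds the components of a vector in
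$\bigoplus_a\ran Q_a$. Its Gram operator $S^\dagger S$ has blocks
$Q_aQ_b$. It is therefore a sum of positive operators $\Gamma_y$,
namely the displayed matrices, one for each unordered pair, and the
diagonal remainders $Q_a-\sum_{b\ne a}C_{ab}$.

With $S^+$ the pseudoinverse, set $E_y=(S^+)^\dagger\Gamma_yS^+$.
These operators add to the projection onto $\ran S$, whose complement
we adjoin as one more outcome. As $0\le\Gamma_y\le S^\dagger S$, we
have $S^\dagger E_yS=\Gamma_y$. Hence $E_yQ_a=0$ unless $\Gamma_y$
involves the index $a$.
\end{IEEEproof}

Supports of mixed states may intersect, and then Lemma \ref{lem:two}
need not apply to the codewords themselves. We shall instead cover
their supports by nearly orthogonal subspaces labelled by small sets
of codewords.

Let $J$ be a family of $|J|$ words of length $n$, with repetitions
allowed. Let $K_{J,i}$ act on the $i^{\rm th}$ output as the
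projection $K_a$, where $a$ lists the $i^{\rm th}$ letters of $J$.
The operator
\begin{align*}
N_J=\sum_{i=1}^n(I-K_{J,i})
\end{align*}
counts the outputs that lie outside the common support. If
$J\subset J'$, then $N_J$ and $N_{J'}$ commute and $N_J\le N_{J'}$.
For $0<\eta<1$,
\begin{align}
\label{eq:tilt}
\eta^{N_J}=\bigotimes_{i=1}^n\big(\eta I+(1-\eta)K_{J,i}\big).
\end{align}

Write $ab$ for the concatenation of two tuples. The operator
$K_aK_b-K_{ab}$ is a product of two projections whose ranges
intersect trivially, and only finitely many such operators occur.
Their norms are thus bounded by some $c<1$. Fix $\beta>1$ with
$4((3+c)/4)^\beta\le1/2$. Given an integer $t\ge2$ and $\delta>0$,
define
\begin{align*}
r_j&=\beta^{\min(j,t)-1}\delta n,\qquad Z_J=\mathbf{1}\{N_J\le r_{|J|}\},\\
T_{J,J'}&=Z_J(I-Z_{J\cup J'})Z_{J'}.
\end{align*}
The spectral projection $Z_J$ is a blown-up intersection, in the
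sense of \cite{Osborne09}. Call two subfamilies incomparable if
neither contains the other.

\begin{lemma}[Decoding by clusters]
\label{lem:cluster}
(i) If $J,J'$ are incomparable and $|J|,|J'|<t$, then
$\|T_{J,J'}\|\le2^{-\delta n}$.

(ii) Consider a family of words in which $Z_J=0$ for every subfamily
of size $t$. Suppose that the array $(T_{J,J'})$, restricted to
incomparable subfamilies of size less than $t$, has norm at most $1$.
Then there is a measurement each of whose nonempty lists is contained
in some $J\cup J'$ with $1\le|J|,|J'|<t$ and $Z_JZ_{J'}\ne0$.
\end{lemma}
\begin{IEEEproof}
(i) Let $U=J\cup J'$ and $r=\max(r_{|J|},r_{|J'|})$, so that
$r_{|U|}\ge\beta r$. Both $Z_J2^{N_J}$ and $2^{N_{J'}}Z_{J'}$ have
norm at most $2^r$, and $Z_U$ commutes with $N_J$ and $N_{J'}$. Hence
\begin{align*}
\|T_{J,J'}\|\le4^r\big\|(I-Z_U)2^{-N_J}2^{-N_{J'}}\big\|.
\end{align*}
By \eqref{eq:tilt}, $2^{-N_J}2^{-N_{J'}}$ is the tensor product of the
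operators $(I+K_{J,i})(I+K_{J',i})/4$. Each commutes with $K_{U,i}$,
is the identity on its range, and has norm at most $(3+c)/4$ on its
kernel. The range of $I-Z_U$ is an orthogonal sum of invariant
subspaces, in each of which more than $\beta r$ outputs lie in these
kernels. So $\|T_{J,J'}\|\le4^r((3+c)/4)^{\beta r}\le2^{-\delta n}$.

(ii) By monotonicity of $N_J$, we have $Z_J=0$ whenever $|J|\ge t$.
For nonempty $J$, let $S_J$ be the projection onto the span of the
ranges of all $Z_{J'}$ with $J'\supsetneq J$. Each of these commutes
with $Z_J$, so $S_J$ does too, and
\begin{align*}
Q_J=Z_J(I-S_J)
\end{align*}
is a projection. Since $\ran Z_J\subset\ran Q_J+\ran S_J$, downward
induction on $|J|$ gives
$\ran Z_J\subset\sum_{J'\supset J}\ran Q_{J'}$. The support of the
$m^{\rm th}$ word lies in $\ran Z_{\{m\}}$, and therefore in
\begin{align}
\label{eq:cover}
\sum_{J\ni m}\ran Q_J.
\end{align}
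If $J\subsetneq J'$, then $Q_JZ_{J'}=0$ and so $Q_JQ_{J'}=0$. If
$J,J'$ are incomparable, then $Q_JZ_{J\cup J'}=0$ and so
$Q_JQ_{J'}=Q_JT_{J,J'}Q_{J'}$. By (N1), Lemma \ref{lem:two} applies
to the $Q_J$. An outcome that annihilates all of them except $Q_J$
and $Q_{J'}$ annihilates \eqref{eq:cover} for every
$m\notin J\cup J'$. Finally, $Q_JQ_{J'}\ne0$ implies
$Z_JZ_{J'}\ne0$, and this includes the case $J=J'$.
\end{IEEEproof}

\begin{theorem}[When the list capacity is positive]
\label{thm:pos}
For every $L\ge1$, $C_{0,L}>0$ if and only if \eqref{eq:crit} holds.
If it fails, then $M_L(n)\le L$ for all $n$.
\end{theorem}
\begin{IEEEproof}
Suppose that \eqref{eq:crit} fails for some $j$. Split any $L+1$
codewords into sets $J,J'$ of sizes $j$ and $L+1-j$. Then
$K_{J,i}K_{J',i}\ne0$ for all $i$. Taking tensor products, there are
non-orthogonal vectors $u$, in every support of $J$, and $v$, in
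every support of $J'$. Any measurement has an outcome with
$\langle u,E_yv\rangle\ne0$, and the list of that outcome contains all
$L+1$ codewords.

Now assume \eqref{eq:crit}. Let $t=L+1$ and $\xi=|\X|^{-t}/2$, and
choose $\delta$ with $2r_t<\xi n$. Draw
$M=\lfloor2^{\epsilon n}\rfloor$ words uniformly at random, where
$0<\epsilon\le\delta/L$. By Hoeffding's inequality, the probability
that some ordered $t$ of them show some pattern in $\X^t$ at fewer
than $\xi n$ positions is at most $M^t|\X|^te^{-2\xi^2n}$. For small
$\epsilon$ this tends to zero. Fix a code for which it does not
happen.

Condition \eqref{eq:crit} provides $t$ letters with trivial common
support. Hence $N_J\ge\xi nI$, and $Z_J=0$, whenever $|J|=t$. There
are at most $M^L$ nonempty subfamilies of size less than $t$. By
(N2) and Lemma \ref{lem:cluster}(i), the array in Lemma
\ref{lem:cluster}(ii) has norm at most $M^L2^{-\delta n}\le1$.

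It remains to see that $Z_JZ_{J'}=0$ if $|J|,|J'|\le L$ and
$|J\cup J'|>L$. Choose $L+1-|J|$ members of $J'\setminus J$. Applying
\eqref{eq:crit} with $j=|J|$ shows that $K_{J,i}K_{J',i}=0$ at $\xi n$
or more positions. Now $Z_J$ is a sum of tensor products that have
the factor $K_{J,i}$ at all but at most $r_t$ positions, and likewise
for $Z_{J'}$. As $2r_t<\xi n$, every product of two such terms has a
zero factor. All lists therefore have size at most $L$, and
$C_{0,L}\ge\epsilon$.
\end{IEEEproof}

If $t_0$ is the least number of inputs with trivial common support,
it follows that the smallest $L$ with $C_{0,L}>0$ lies between
$t_0-1$ and $2t_0-2$. Both ends occur, as we shall see. If no such
inputs exist, every $C_{0,L}$ is zero.

\section{A Coding Theorem}

We first connect $\theta_{j,k}$ to the moments of guesswork. Given a
code and a guessing strategy, let
\begin{align*}
\mu_j=\max_{x,\sigma}\sum_y\Tr(E_y\sigma)\,G(x|y)^j,
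\end{align*}
where $x$ ranges over codewords and $\sigma$ over states in the
support of $x$. A state shared by $j$ codewords forces the receiver
to guess a $j$-tuple. Arikan's argument \cite{Arikan96} for the mean
guesswork of that tuple then bounds the $j^{\rm th}$ moment.

\begin{lemma}[Moments of guesswork]
\label{lem:moments}
If $P$ is uniform on a code of $M$ words, then for every strategy and
all $j,k\ge0$,
\begin{align*}
\theta_{j,k}(P)\le\sqrt{\mu_j\mu_k}
\left(\frac{1+\ln M}{M}\right)^{(j+k)/2}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $a,b$ range over tuples of codewords, and let $\sigma_a,\tau_b$ be
as in the definition of $\theta_{j,k}$. Put $p(a,y)=\Tr E_y\sigma_a$
and $q(b,y)=\Tr E_y\tau_b$. Inserting $I=\sum_yE_y$ and using
H\"older's inequality,
\begin{align*}
\sum_{a,b}\big\|\sigma_a^{1/2}\tau_b^{1/2}\big\|_1
&\le\sum_y\sum_a\sqrt{p(a,y)}\sum_b\sqrt{q(b,y)}\\
&\le\sqrt{H(p)H(q)},
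\end{align*}
where $H(p)=\sum_y(\sum_a\sqrt{p(a,y)})^2$. Let
$g(a|y)=\prod_iG(a_i|y)$. As $\sum_a1/g(a|y)\le(1+\ln M)^j$, the
Cauchy--Schwarz inequality gives
\begin{align*}
H(p)\le(1+\ln M)^j\sum_{a,y}p(a,y)g(a|y).
\end{align*}
For $j\ge1$ we have $g(a|y)\le j^{-1}\sum_iG(a_i|y)^j$, and $\sigma_a$
lies in the support of every $a_i$. The last sum is thus at most
$\mu_j$, as it also is for $j=0$. The same argument bounds $H(q)$,
and the weights $\sqrt{P^j(a)P^k(b)}$ all equal $M^{-(j+k)/2}$.
\end{IEEEproof}

For the direct part we must control the array of Lemma
\ref{lem:cluster} at high rates, where counting its entries is too
crude. We use a concentration bound for random arrays, proved one
index at a time in the manner of Kim and Vu \cite{Kim00}.

Fix $R>0$ and integers $h\ge0$ and $j,k\ge1$, and put $p=j+k$. For
each $n$, let $M=\lfloor2^{nR}\rfloor$ and let $\pi$ be a distribution
on $\X^n$. Let $T(w;z_1,\ldots,z_p)$ be operators on $n$ outputs,
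indexed by $w\in(\X^n)^h$ and words $z_i$. The first $j$ positions
label rows and the last $k$ label columns. A \emph{section} is an
array obtained by fixing $w$ and declaring each position to be fixed
or free. A fixed position holds one given word. A free position runs
over $\X^n$ and multiplies the entry by $\sqrt{M\pi(z_i)}$.

\begin{lemma}[Sampling an array]
\label{lem:sample}
Suppose that every section has norm at most $\epsilon_n>0$. Draw
$X_1,\ldots,X_M$ independently from $\pi$. Let $T_w$ have rows
$(m_1,\ldots,m_j)$, columns $(m_{j+1},\ldots,m_p)$, and entries
$T(w;X_{m_1},\ldots,X_{m_p})$ if the $m_i$ are distinct and zero
otherwise. Then
\begin{align*}
\E\max_w\tn{T_w}=O(n^p)\,\epsilon_n.
\end{align*}
\end{lemma}
\begin{IEEEproof}
We begin by sampling a single row position. Let $T^z$, $z\in\X^n$, be
arrays with common columns. Suppose that each has norm at most
$\epsilon$, and that so does the array formed by stacking all the
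$\sqrt{M\pi(z)}T^z$. For $\tau=\bigoplus_b\tau_b\ge0$ let
\begin{align*}
f_z(\tau)=\max_{\sum_a\Tr\sigma_a\le1}\ \sum_{a,b}
\big\|\sigma_a^{1/2}T^z_{ab}\tau_b^{1/2}\big\|_1.
\end{align*}
The squared norm of a stack $T^{z_1},T^{z_2},\ldots$ is the maximum of
$\sum_mf_{z_m}(\tau)^2$ over $\tau$ of unit trace.

Take a certificate for the weighted stack with
$\kappa_1=\kappa_2=\epsilon$. Let $B^z$ be block diagonal, with
$b^{\rm th}$ block the sum of the $B_{ab}$ over the rows $a$ that come
from $T^z$. For $\pi(z)>0$ put $Y_z=\epsilon B^z/(M\pi(z))$. By
\eqref{eq:holder},
\begin{align*}
f_z(\tau)^2\le\Tr\tau Y_z,\qquad\sum_z\pi(z)Y_z\le\frac{\epsilon^2}{M}I.
\end{align*}
We also have $f_z(\tau)^2\le\epsilon^2\Tr\tau$, which lets us truncate
$Y_z$. Let $\Theta=\mathbf{1}\{Y_z>\epsilon^2\}$ and
$\bar\Theta=I-\Theta$. Splitting $\tau^{1/2}$ as
$\Theta\tau^{1/2}+\bar\Theta\tau^{1/2}$ gives
$f_z(\tau)\le f_z(\Theta\tau\Theta)+f_z(\bar\Theta\tau\bar\Theta)$.
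Hence
\begin{align*}
f_z(\tau)^2\le2\Tr\tau Y'_z,\qquad Y'_z=\min(Y_z,\epsilon^2).
\end{align*}

The matrix Chernoff bound \cite[Theorem 1.1]{Tropp12} implies the
following. If independent operators in dimension $\Delta$ lie between
$0$ and $\epsilon^2I$, and their sum has mean at most $\epsilon^2I$,
then for $u\ge e^2$ the norm of the sum exceeds $u\epsilon^2$ with
probability at most $\Delta e^{-u}$. Apply it to the $Y'_z$ with
$u=n^2$. A stack of at most $M$ independently sampled $T^z$ then has
norm at most $\sqrt2\,n\epsilon$, except with probability
$\Delta e^{-n^2}$, where $\Delta$ is the dimension on which $\tau$
acts. Column positions are handled by taking adjoints.

Now fix a colouring of $\{1,\ldots,M\}$ with $p$ colours. We say that
position $i$ is sampled if it runs, without weights, over the $X_m$
with $m$ of colour $i$. We claim that if positions $1,\ldots,i$ are
sampled and each later one is fixed or free, then every resulting
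array has norm at most $(\sqrt2\,n)^i\epsilon_n$, outside an event of
probability $2^{O(n)}e^{-n^2}$. For $i=0$ this is the hypothesis.
To pass from $i-1$ to $i$, condition on the words of earlier colours.
The claim with position $i$ fixed, and with it free, supplies the two
hypotheses of the single-position bound. There are $2^{O(n)}$ arrays
to consider, each with $\Delta=2^{O(n)}$, so a union bound completes
the induction.

On the exceptional event the norm is still at most $M^p\epsilon_n$,
by (N2). For every colouring, the fully sampled arrays therefore have
expected maximum norm $O(n^p)\epsilon_n$. Finally, colour the indices
independently and uniformly. Given distinct $m_1,\ldots,m_p$, each
$m_i$ receives colour $i$ with joint probability $p^{-p}$. The terms
in the definition of the norm are non-negative, so $\tn{T_w}$ is at
most $p^p$ times the average over colourings of the norm of the fully
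sampled array.
\end{IEEEproof}

\begin{theorem}[The large list capacity]
\label{thm:main}
For every $t\ge2$ and every distribution $P$ on $\X$,
\begin{align}
\label{eq:direct}
C_{0,2t-2}\ge R_t(P)-\frac{\log D}{t}.
\end{align}
Moreover \eqref{eq:main} holds, and so
$\lim_{L\to\infty}C_{0,L}=C^*$.
\end{theorem}
\begin{IEEEproof}
A code with lists of size $L$ has a strategy with $\mu_j\le L^j$ for
all $j$. By Lemma \ref{lem:moments}, its uniform distribution
satisfies
\begin{align*}
R(P)\ge\log M-\log L-\log(1+\ln M).
\end{align*}
As $M\le|\X|^n$, this gives $C_{0,L}\le C^*$. The lower bound in
\eqref{eq:main} follows by applying \eqref{eq:direct} to blocks of $n$
letters, whose output dimension is $D^n$, and dividing by $n$.

To prove \eqref{eq:direct}, let $0<R<R'<R_t(P)$ with
$t(R'-R)>\log D$. Choose $\eta\in(0,1)$ so small that, for
$1\le j\le t$ and $0\le k\le t$,
\begin{align}
\label{eq:eta}
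\theta_{j,k}+2\eta\le2^{-(j+k)R'/2},\qquad
\theta_{j,0}^2+\eta\le2^{-jR'}.
\end{align}
Write $r=r_t$ and $\eta^{-2r}=2^{\gamma n}$. Choose $\delta$ so small
that
\begin{align*}
\gamma<(R'-R)/2\quad\text{and}\quad\gamma<t(R'-R)-\log D.
\end{align*}
Draw $M=\lfloor2^{nR}\rfloor$ words independently from $\pi=P^n$. We
verify the two hypotheses of Lemma \ref{lem:cluster}(ii).

Let $B,B'$ range over tuples of $j,k\le t$ words, and write $\pi(B)$
for the product probability. Equations \eqref{eq:column},
\eqref{eq:tilt} and \eqref{eq:eta} give
\begin{align}
\label{eq:mean}
\sum_B\pi(B)\eta^{N_B}\le2^{-njR'}I.
\end{align}
Replacing each $K_a$ by $\eta I+(1-\eta)K_a$ changes $\theta_{j,k}$ by
at most $2\eta$, by (N2). As $\theta_{j,k}=\theta_{k,j}$,
submultiplicativity gives
\begin{align}
\label{eq:tensor}
\tn{\big(\sqrt{\pi(B)\pi(B')}\,\eta^{N_B}\eta^{N_{B'}}\big)}
\le2^{-n(j+k)R'/2}.
\end{align}
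Both bounds are trivially true for empty tuples. We shall also use
that, whenever $B\subset J$,
\begin{align}
\label{eq:blow}
\|Z_J\eta^{-N_B}\|\le\eta^{-r},\qquad Z_J\le\eta^{-r}\eta^{N_B}.
\end{align}

For a subfamily $J$ of size $t$, \eqref{eq:mean} and \eqref{eq:blow}
show that $Z_J\ne0$ with probability at most
$\E\Tr Z_J\le2^{\gamma n}D^n2^{-ntR'}$. There are at most $2^{ntR}$
such subfamilies, so the first hypothesis holds with probability
tending to one.

For the second, fix $h\ge0$ and $j,k\ge1$ with $h+j<t$ and $h+k<t$.
Let $T(w;z_1,\ldots,z_p)=T_{J,J'}$, where
\begin{align*}
J=(w,z_1,\ldots,z_j),\qquad J'=(w,z_{j+1},\ldots,z_p),
\end{align*}
and $U=J\cup J'=(w,z_1,\ldots,z_p)$. A section with no free position
has norm at most $2^{-\delta n}$, by Lemma \ref{lem:cluster}(i).
Otherwise, let $B$ and $B'$ be the free row and column words, of which
there are $j'$ and $k'$, with $j'+k'\ge1$. Write
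\begin{align*}
T_{J,J'}=Z_JZ_{J'}-Z_JZ_UZ_{J'}.
\end{align*}
The first term equals
\begin{align*}
(Z_J\eta^{-N_B})\,\eta^{N_B}\eta^{N_{B'}}\,(\eta^{-N_{B'}}Z_{J'}),
\end{align*}
where the outer factors depend only on the row and only on the column
respectively. By (N1), \eqref{eq:tensor} and \eqref{eq:blow}, it
contributes at most
\begin{align}
\label{eq:section}
2^{\gamma n}\big(M2^{-nR'}\big)^{(j'+k')/2}\le2^{\gamma n-n(R'-R)/2}
\end{align}
to the norm of the section. In the second term, (N1) allows us to drop
$Z_J$ and $Z_{J'}$. The array $\sqrt{\pi(B)\pi(B')}Z_U$ has the
certificate with diagonal blocks $\pi(B')Z_U$ and $\pi(B)Z_U$. By
\eqref{eq:mean} and \eqref{eq:blow}, we may take
$\kappa_1=\eta^{-r}2^{-nk'R'}$ and $\kappa_2=\eta^{-r}2^{-nj'R'}$. The
second term is thus also bounded by \eqref{eq:section}.

All sections have exponentially small norm. By Lemma
\ref{lem:sample}, the random variable
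$\Gamma_{hjk}=\max_w\tn{T_w}$ has mean tending to zero. Now group the
incomparable pairs of subfamilies of the code by their intersection
$F=J\cap J'$ and the sizes $h=|F|$, $j=|J\setminus F|$ and
$k=|J'\setminus F|$. For admissible $\sigma_J,\tau_{J'}$, this gives
\begin{align*}
&\sum_{J,J'}\big\|\sigma_J^{1/2}T_{J,J'}\tau_{J'}^{1/2}\big\|_1\\
&\le\sum_{h,j,k}\Gamma_{hjk}\sum_{|F|=h}
\Big(\sum_{J\supset F}\Tr\sigma_J\sum_{J'\supset F}\Tr\tau_{J'}\Big)^{1/2}\\
&\le2^t\sum_{h,j,k}\Gamma_{hjk},
\end{align*}
since each $J$ has fewer than $2^t$ subsets. The second hypothesis
therefore holds with probability tending to one.

Lemma \ref{lem:cluster}(ii) yields lists of size at most $2t-2$.
Equal words belong to the same lists, so discarding repetitions leaves
at least $M/(2t-2)$ codewords. Hence $C_{0,2t-2}\ge R$, which proves
\eqref{eq:direct}.
\end{IEEEproof}

The loss of $(\log D)/t$ was needed only to rule out clusters of $t$
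words. When supports do not meet, expurgation does this at no cost.

\begin{corollary}[Supports that do not meet]
\label{cor:disjoint}
Suppose that $V_x\cap V_{x'}=\{0\}$ for all $x\ne x'$. Then
$R(P)=-\log\theta_{1,1}(P)$, and $C_{0,L}=C^*$ for every $L\ge2$. In
particular, for distinct pure outputs and $L\ge2$,
\begin{align}
\label{eq:pure}
C_{0,L}=\sup_n-\frac1n\log\min_PP^{\sf T}A^{\otimes n}P.
\end{align}
\end{corollary}
\begin{IEEEproof}
Let $p_*=\max_xP(x)$. The operator in \eqref{eq:column} with $j=1$ has
the same norm as the block Gram matrix $\sqrt{P(x)P(x')}K_xK_{x'}$.
By (N2), $p_*\le\theta_{1,0}^2\le\theta_{1,1}$. Here $K_a=0$ unless
$a$ is constant, so for $j,k\ge1$
\begin{align*}
\theta_{j,k}\le p_*^{(j+k-2)/2}\theta_{1,1},\qquad
\theta_{j,0}^2\le p_*^{j-1}\theta_{1,0}^2.
\end{align*}
This gives the formula for $R(P)$.

Repeat the proof of Theorem \ref{thm:main} with $t=2$ and any
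$0<R<R'<R(P)$, requiring only $\gamma<(R'-R)/2$. The bound on the
array is unchanged. A pair $J$ has $Z_J\ne0$ only if its words differ
in at most $r$ positions. By \eqref{eq:eta}, this has probability at
most $\eta^{-r}(\eta+p_*)^n\le2^{n(\gamma-R')}$. The expected number
of such pairs is $o(M)$, so we can delete one word from each, and
Lemma \ref{lem:cluster}(ii) then gives $C_{0,2}\ge R$. The hypothesis
passes to blocks, whence $C_{0,2}\ge C^*$.

For pure outputs, $\theta_{1,1}(P)$ is the largest eigenvalue of
$(\sqrt{P(x)P(x')}A_{xx'})$, which is at least $P^{\sf T}AP$. At a
minimizer of the quadratic form, $AP$ is constant on the support of
$P$. There $\sqrt P$ is a positive eigenvector, and equality holds by
the Perron--Frobenius theorem.
\end{IEEEproof}

The special case \eqref{eq:pure} can also be obtained by applying the
two arguments of \cite{Dalai26} to blocks.

Lemma \ref{lem:moments} asks only for moments, while Theorem
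\ref{thm:main} delivers a bound that holds with certainty. Combining
them returns us to the cumulant generating function. Let
$C^{(\alpha)}$, the cutoff rate of order $\alpha>0$, be the supremum of
the $R$ for which there are codes of at least $2^{nR}$ equiprobable
words, and strategies, with $n^{-1}\log\E(G^\alpha)\to0$ along some
sequence of lengths. Let $\lambda$ be the smallest non-zero eigenvalue
of any $\rho_x$.

\begin{corollary}[Cutoff rates and zero error]
\label{cor:cutoff}
For every integer $t\ge2$,
\begin{align*}
C^*\le C^{(t)}\le C_{0,2t-2}+\frac1t\log\frac D\lambda.
\end{align*}
Hence $\lim_{\alpha\to\infty}C^{(\alpha)}=C^*$.
\end{corollary}
\begin{IEEEproof}
Bounded guesswork has bounded moments, which gives the first
inequality. For the second, take codes of rate at least $R$ with
$\E(G^t)=2^{o(n)}$. Keep half of the codewords, each with conditional
moment at most $2\E(G^t)$. Removing the others from the orderings does
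not increase $G$. Every state in the support of a codeword $x$ is at
most $\lambda^{-n}\rho_x$, so $\mu_t\le\lambda^{-n}2^{o(n)}$. By
Jensen's inequality, $\mu_j\le\mu_t^{j/t}$ for $j\le t$. For $P$
uniform on the remaining words, Lemma \ref{lem:moments} gives
\begin{align*}
\frac1nR_t(P)\ge R-\frac1t\log\frac1\lambda-o(1).
\end{align*}
Now apply \eqref{eq:direct} to blocks of length $n$. The limit
follows as $C^{(\alpha)}$ is non-increasing in $\alpha$.
\end{IEEEproof}

In particular, suppose that lists of size $2^{o(n)}$ achieve error
probability $2^{-ntR}$ with $\lceil2^{nR}\rceil$ codewords. Then
$\E(G^t)=2^{o(n)}$, so $R\le C^*+t^{-1}\log(D/\lambda)$. The error
exponent with subexponential lists is therefore finite above $C^*$ and
infinite below it. For quantum outputs, $C^*$ takes over the r\^ole of
$R_\infty$.

\section{Examples}
\label{sec:examples}

\emph{Commuting outputs}.

Let $\X_y$ be the set of inputs that can produce the classical output
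$y$, and let $q=\max_yP(\X_y)$. The certificate with diagonal blocks
$P^k(b)K_aK_b$ and $P^j(a)K_aK_b$ gives
$\theta_{j,k}\le q^{(j+k)/2}$. States concentrated on a maximizing $y$
give equality. Thus $R(P)=-\log q$, whose maximum over $P$ is the
additive quantity $R_\infty$, and Theorem \ref{thm:main} reduces to
Elias' theorem.

\emph{A tilted basis}.

Let $u_1,\ldots,u_D$ be a basis of $\mathbb{C}^D$, with $D\ge2$, and
let $V_x$ be the span of the $u_y$ with $y\ne x$. Here $t_0=D$. If the
basis is orthonormal, then $C_{0,L}>0$ exactly when $L\ge D-1$.
Suppose instead that it is tilted, however slightly, so that no two of
its vectors are orthogonal. The range of $K_a$ contains some $u_y$
whenever $a$ has fewer than $D$ entries, so $K_aK_b\ne0$ if both
tuples are that short. By Theorem \ref{thm:pos},
\begin{align*}
C_{0,L}>0\quad\text{if and only if}\quad L\ge2D-2.
\end{align*}
For $D=3$, the classical channel has positive capacity with lists of
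two, while the tilted one needs lists of four.

\emph{Two inputs}.

For $\X=\{0,1\}$, let $s=\|K_0K_1\|$ be the cosine of the smallest
angle between the supports. Then
\begin{align*}
C_{0,L}=\log\frac2{1+s}\qquad\text{for all } L\ge2.
\end{align*}
If $s=1$, this is Theorem \ref{thm:pos}. Otherwise (N2) gives
$\theta_{1,1}\le(1+s)/2$ for uniform $P$, and Corollary
\ref{cor:disjoint} gives the lower bound. For the upper bound, shrink
the supports to two vectors with overlap $s$. This cannot decrease the
capacity, and the pure case is in \cite{Dalai26}.

\emph{A pentagon of pure states}.

Let $\phi=(1+\sqrt5)/2$. The circulant matrix with first row
$(1,-0.7,0.2,0.2,-0.7)$ has eigenvalues $0$, $1.7-0.9\phi$ and
$0.8+0.9\phi$, so it is the Gram matrix of five pure states. The
corresponding $A$ has eigenvalues
\begin{align*}
\ell_0=2.8,\quad\ell_1=0.3+\phi/2,\quad\ell_2=0.8-\phi/2<0.
\end{align*}
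With $p_k=\sum_xP(x)e^{2\pi ikx/5}$, we have
\begin{align*}
5P^{\sf T}AP=\ell_0+2\ell_1|p_1|^2+2\ell_2|p_2|^2.
\end{align*}
Apply Fourier inversion at an $x$ for which $p_2e^{-4\pi ix/5}$ is
within angle $\pi/5$ of the negative real axis. Then $P(x)\ge0$ gives
$\phi|p_2|\le1+2|p_1|$. Putting $m=-\ell_2/\phi^2$ and minimizing over
$|p_1|$,
\begin{align*}
P^{\sf T}AP\ge\frac15\left(\ell_0-\frac{2m\ell_1}{\ell_1-4m}\right)>0.5586.
\end{align*}
On the other hand, Shannon's five words $(x,2x)$, taken modulo $5$,
have all overlaps equal to $0.14$ in modulus. Their uniform
distribution gives $P^{\sf T}A^{\otimes2}P=0.312<0.5586^2$. By
\eqref{eq:pure}, the bound \eqref{eq:dgl} is not tight in general, and
$C^*$ is not always attained at $n=1$.

\emph{States on the edges of a complete graph}.

For pure outputs the order $(1,1)$, which comes from the mean
guesswork, suffices. In general it does not. Let $\X$ be a vector
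space over $\mathbb{F}_2$ with $q$ elements. For an edge
$e=\{x,x'\}$ put $d(e)=x+x'$, and let
$S_{ee'}=(-1)^{d(e)\cdot d(e')}$. Each value of $d$ is taken $q/2$
times and the Hadamard matrix has norm $\sqrt q$, so
$\|S\|\le q^{3/2}/2$. There are thus vectors $u_e$, the columns of a
square matrix $U$, with
\begin{align*}
U^\dagger U=I+q^{-3/2}S\ge I/2.
\end{align*}
Let $V_x$ be the span of the $u_e$ with $x\in e$.

Let $\Delta_x$ be the coordinate projection onto the edges at $x$, and
put $W_x=U\Delta_x(\Delta_xU^\dagger U\Delta_x)^+$. Then
$\|W_x\|\le\sqrt2$ and
\begin{align*}
K_xK_{x'}=W_x\big(\Delta_x\Delta_{x'}+q^{-3/2}\Delta_xS\Delta_{x'}\big)W_{x'}^\dagger.
\end{align*}
The array $(\Delta_x\Delta_{x'})$ has norm at most $2$, as its entries
form their own certificate. Each $\Delta_xS\Delta_{x'}$ is a submatrix
of the Hadamard matrix. By (N1) and (N2), uniform $P$ has
$\theta_{1,0}^2\le\theta_{1,1}\le6/q$, so $R_1(P)\ge\log(q/6)$.

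However, any two supports share some $u_e$, and after normalization
all of these vectors have overlaps of modulus at least $q^{-3/2}/2$.
For any $P$ on $\X^n$, let $\sigma_a=\tau_a$ be $P^2(a)$ times a
product of such states in the common support of the pair $a$. This
gives $\theta_{2,2}(P)\ge(q^{-3/2}/2)^n$, and hence
\begin{align*}
C^*\le\frac34\log q+\frac12.
\end{align*}
For $q\ge2^{13}$ this is smaller than $\log(q/6)$. The capacity is
then limited by the second moment of the guesswork, at rates that the
bound from the first moment allows.

\end{document}
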